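\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathbb Y}
\newcommand{\D}{\mathcal D}
\newcommand{\calA}{\mathcal A}
\newcommand{\calU}{\mathcal U}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\tv}{\mathbf t}
\newcommand{\ww}{\mathbf w}
\newcommand{\ff}{\mathbf f}
\newcommand{\gv}{\mathbf g}
\newcommand{\pv}{\mathbf p}
\newcommand{\ee}{\mathbf e}
\newcommand{\rr}{\mathbf r}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{N\'eel walls as two-dimensional energy minimizers\\ under applied external fields}
\author{Claude}
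\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study N\'eel walls in the two-dimensional reduced model of a thin uniaxial ferromagnetic film, with thin film parameter $\nu>0$ and an in-plane field $h\in[0,1)$ normal to the easy axis. We show that if $\nu\sqrt{1-h^2}$ is below an absolute constant, then the one-dimensional N\'eel wall is, up to translations, the unique minimizer among all configurations periodic along the wall, whatever the period. In the same range it is the unique bounded minimizer in the whole plane, with respect to compactly supported perturbations, that approaches the two monodomain states uniformly. For all $\nu$ and $h$ we also construct critical points in the form of straight walls tilted away from the easy axis.
\end{abstract}

\noindent\emph{Keywords}: magnetic domain walls, thin films, non-local variational problems, one-dimensional symmetry

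\section{Introduction}

Magnetic memories and field sensors are built from very thin ferromagnetic layers, and their operation depends on the structure of the walls between magnetic domains \cite{HS}. In such a layer the magnetization is held in the film plane, and two domains typically meet in a \emph{N\'eel wall}. Most calculations of this wall start from the assumption that it is straight and that the magnetization varies only across it. The assumption needs justification, because the magnetostatic interaction can favor patterns that vary along a wall. Cross-tie walls and zigzag walls are familiar examples \cite{HS,KS}.

The one-dimensional theory is well developed. Garc\'ia-Cervera \cite{GC} and Melcher \cite{Mel} analyzed the minimizing profile and its logarithmic tail. Capella, Melcher and Otto \cite{CMO} noted that the energy is convex in the magnetization component normal to the wall, and obtained uniqueness and linear stability. Chermisi and Muratov \cite{CM} proved existence, uniqueness, regularity, strict monotonicity and quadratic decay of the minimizer in the presence of a transverse field. Muratov and Yan \cite{MY} then extended uniqueness to monotone critical points. Walls with higher winding numbers were studied by Ignat and Moser \cite{IMos}, and nonlinear stability under the one-dimensional dynamics was established in \cite{CMMP}.

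Less is known in two dimensions. DeSimone, Kn\"upfer and Otto \cite{DKO} considered a model in which the magnetization is prescribed outside a strip, and showed that the straight wall is optimal to leading order as its core shrinks. Ignat and Otto \cite{IO} and C\^ote, Ignat and Miot \cite{CIM} proved that almost minimizers converge to straight walls in that limit. These results are asymptotic. Exact one-dimensional symmetry is known for related models, in which the stray field is replaced by a divergence constraint \cite{IMon} or reduces to a boundary term \cite{MMNS}. At the end of \cite{CM} it was asked whether the N\'eel walls are the only minimizers, or even the only critical points, of the two-dimensional energy with respect to compactly supported perturbations, given the limits on the two sides of the wall. Without the stray field this is a form of De Giorgi's problem \cite{GG}. The methods developed for that problem and for its non-local versions with positive kernels (see, e.g., \cite{HRSV}) do not apply directly, since the dipolar kernel changes sign.

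In this paper we answer the question for minimizers, with the limits understood uniformly, when $\nu\sqrt{1-h^2}\le c_0$. Here $\nu$ is the thin film parameter, $h$ is the applied field and $c_0$ is an absolute constant. The range contains all fields when $\nu\le c_0$, and an interval of fields below saturation for every $\nu$. In this range the main theorem of \cite{CM} thus holds without the assumption that the magnetization is one-dimensional. The competitors need not be monotone or close to a single wall. We do not reach all values of $\nu$ and $h$, and we have not computed $c_0$. For critical points we show that the answer is negative, for all $\nu$ and $h$, if the limits are only required pointwise.

The main difficulty is a term of the stray field energy that is linear in the derivative along the wall. For slow modulations the exchange energy alone cannot absorb it, however small $\nu$ is. We compare each cross-section of a configuration with a translate of the one-dimensional profile, and observe that the term vanishes identically on the configuration made of these translates, even when the translation is a discontinuous function of the position along the wall. What is left can be estimated in Fourier space.

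The paper is organized as follows. Sec.~\ref{s:model} describes the model, and Sec.~\ref{s:main} gives the variational setting and the results. In Sec.~\ref{s:lems} we prove five lemmas, which are used in Sec.~\ref{s:proof} to prove the main theorem. That section ends with the questions left open. The tilted walls are constructed in the Appendix.

\section{Model}\label{s:model}

We write $\rr=(x,y)$ for a point of the film and $k=(\xi,\tau)$ for the dual variable. Fourier transforms are unitary, and $\|\cdot\|_p$ is the $L^p$ norm. With the easy axis along $\ee_2$, the reduced thin film energy of $\mm:\R^2\to\mathbb S^1$ is \cite{MO,CM}
\begin{equation}\label{Em}
E(\mm)=\frac12\int_{\R^2}\big(|\nabla\mm|^2+(\mm\cdot\ee_1-h)^2\big)\,d^2r
+\frac{\nu}{8\pi}\int_{\R^2}\!\int_{\R^2}\frac{\nabla\cdot\mm(\rr)\,\nabla\cdot\mm(\rr')}{|\rr-\rr'|}\,d^2r\,d^2r'.
\end{equation}
Throughout, $\nu>0$ and $h\in[0,1)$, and
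\[
\theta_h:=\arcsin h,\qquad s:=\cos\theta_h=\sqrt{1-h^2}.
\]
We describe the magnetization by an angle $\vt$ and set
\begin{gather*}
\mm_\vt:=(\sin\vt,\cos\vt),\qquad \tv_\vt:=(\cos\vt,-\sin\vt),\\
W(\vt):=\tfrac12(\sin\vt-h)^2,\qquad e(\vt):=\tfrac12|\nabla\vt|^2+W(\vt).
\end{gather*}
The monodomain states are $\vt=\theta_h$ and $\vt=\pi-\theta_h$. At both of them $W''=s^2$.

The last term in \eqref{Em} is formally $\frac\nu4\int\mm\cdot\D\mm$, where $\D$ is the Fourier multiplier with symbol $k\otimes k/|k|$. On $H^1(\R^2;\R^2)$ this operator is symmetric and non-negative, and $\|\D\ff\|_2\le\|\nabla\ff\|_2$. Away from the support of $\ff$ it acts by convolution with the dipolar kernel
\begin{equation}\label{kernel}
\frac{1}{2\pi|\rr|^3}\Big(I-3\,\frac{\rr\otimes\rr}{|\rr|^2}\Big).
\end{equation}
The kernel is integrable at infinity. Hence for $\ff\in L^\infty\cap H^1_{\rm loc}$ we may define $\D\ff$ as the limit in $L^2_{\rm loc}$ of $\D(\chi(\cdot/R)\ff)$ as $R\to\infty$, where $\chi\in C_c^\infty$ equals $1$ near the origin.

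Let $\Lambda=(-d^2/dx^2)^{1/2}$, so that $\Lambda f=\mathcal Hf'$ with $\mathcal H$ the Hilbert transform. If $\ff(\rr)=\mathbf F(\rr\cdot\ee)$ for a unit vector $\ee$, with $\mathbf F$ bounded and $\mathbf F'\in L^2(\R)$, then
\begin{equation}\label{D1d}
\D\ff(\rr)=\ee\,\big(\Lambda(\mathbf F\cdot\ee)\big)(\rr\cdot\ee).
\end{equation}
To see this, move $\D$ onto a test function and integrate along the lines normal to $\ee$, which restricts the Fourier transform to the line $\R\ee$. For $\vt=\vt(x)$ the energy per unit length is
\begin{equation}\label{E1}
E(\vt;\R)=\int_\R e(\vt)\,dx+\frac\nu4\int_\R(\sin\vt-h)\,\Lambda(\sin\vt-h)\,dx .
\end{equation}

\section{Variational formulation and statement of the main result}\label{s:main}

Let $\calA=\eta_h+H^1(\R)$, where $\eta_h$ is a smooth function equal to $\pi-\theta_h$ for $x<-1$ and to $\theta_h$ for $x>1$. We use the following part of \cite[Theorem 1]{CM}.

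\begin{theoremA}
For every $\nu>0$ and $h\in[0,1)$ the energy $E(\cdot;\R)$ has a minimizer over $\calA$, unique up to translations. The minimizer $\vt_0$ with $\vt_0(0)=\frac\pi2$ is smooth and strictly decreasing, has range $(\theta_h,\pi-\theta_h)$, satisfies $\vt_0(-x)=\pi-\vt_0(x)$, and solves
\begin{equation}\label{EL1}
\vt_0''=\cos\vt_0\,\Big(\sin\vt_0-h+\frac\nu2\Lambda\sin\vt_0\Big).
\end{equation}
\end{theoremA}

We set $E_0:=E(\vt_0;\R)$ and also regard $\vt_0$ as a function on $\R^2$. A wall of infinite length has infinite energy, and there are two natural ways to pose the two-dimensional problem.

The first is to impose a period $\ell>0$ in $y$. On $\Omega_\ell:=\R\times(\R/\ell\Z)$ we consider
\[
E(\vt;\Omega_\ell):=\int_{\Omega_\ell}e(\vt)\,d^2r+\frac\nu4\int\frac{|\widehat{\nabla\cdot\mm_\vt}|^2}{|k|}\,dk,
\qquad \vt\in\calA_\ell:=\vt_0+H^1(\Omega_\ell).
\]
In the periodic setting, integration in $\tau$ means summation over $\frac{2\pi}{\ell}\Z$.

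The second is to work with energy differences in the whole plane. If $\vt\in L^\infty(\R^2)\cap H^1_{\rm loc}(\R^2)$, and $\tilde\vt-\vt\in H^1(\R^2)$ has compact support, let
\begin{equation}\label{dE}
\delta E(\tilde\vt,\vt):=\int_{\R^2}\big(e(\tilde\vt)-e(\vt)\big)\,d^2r
+\frac\nu4\int_{\R^2}(\mm_{\tilde\vt}-\mm_\vt)\cdot\D(\mm_{\tilde\vt}+\mm_\vt)\,d^2r .
\end{equation}
We call $\vt$ an \emph{entire minimizer} if $\delta E(\tilde\vt,\vt)\ge0$ for all such $\tilde\vt$. An entire minimizer is a weak solution of
\begin{equation}\label{EL2}
-\Delta\vt+W'(\vt)+\frac\nu2\,\tv_\vt\cdot\D\mm_\vt=0 .
\end{equation}
The conditions at infinity are
\begin{equation}\label{lim}
\lim_{x\to+\infty}\vt(x,y)=\theta_h,\qquad\lim_{x\to-\infty}\vt(x,y)=\pi-\theta_h .
\end{equation}

\begin{theorem}[\textbf{two-dimensional minimality and uniqueness of N\'eel walls}]\label{t:main}
There are absolute constants $c_0,c_1>0$ such that the following holds whenever $\nu>0$, $h\in[0,1)$ and $\nu\sqrt{1-h^2}\le c_0$.
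\begin{enumerate}
\item[(i)] For every $\ell>0$ and every $\vt\in\calA_\ell$,
\[
E(\vt;\Omega_\ell)-\ell E_0\ge\frac14\int_{\Omega_\ell}\vt_y^2\,d^2r+\frac{c_1}{1+\nu}\int_0^\ell\big(E(\vt(\cdot,y);\R)-E_0\big)\,dy .
\]
In particular, the minimizers over $\calA_\ell$ are exactly the functions $\vt_0(x-x_0)$, $x_0\in\R$.
\item[(ii)] Let $\vt\in L^\infty(\R^2)\cap H^1_{\rm loc}(\R^2)$ satisfy \eqref{lim} uniformly in $y$. Then $\vt$ is an entire minimizer if and only if $\vt(x,y)=\vt_0(x-x_0)$ for some $x_0\in\R$.
\end{enumerate}
\end{theorem}

The two-dimensional minimizers therefore have all the properties of the profile established in \cite{CM,MY}. The next result shows that the Euler--Lagrange equation and pointwise limits do not single out the N\'eel wall, nor even its direction.

\begin{proposition}[\textbf{tilted walls}]\label{p:tilt}
For every $\nu>0$ and $h\in[0,1)$ there is $\beta_0\in(0,\frac\pi2)$ such that for $0<|\beta|<\beta_0$ equation \eqref{EL2} has a solution $\vt=\Theta_\beta(x\cos\beta+y\sin\beta)$ with $\Theta_\beta\in\vt_0+H^2(\R)$. This solution is bounded and satisfies \eqref{lim} for every fixed $y$.
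\end{proposition}

\section{Some auxiliary lemmas}\label{s:lems}

We first fix notation for the one-dimensional wall:
\[
\nn=(n_1,n_2):=\mm_{\vt_0},\qquad u:=n_1-h,\qquad q:=\frac\nu2\Lambda u,\qquad \lambda:=(\vt_0')^2+n_1(u+q).
\]
The function $u$ is even and decreases for $x>0$, with $0<u\le1-h\le s^2$. The function $n_2$ is odd and increases from $-s$ to $s$. Equation \eqref{EL1} reads $\vt_0''=n_2(u+q)$, and it implies
\begin{equation}\label{ELn}
-\nn''+(u+q)\ee_1=\lambda\nn .
\end{equation}
Since $u\in H^1$, we have $q\in L^2$ and hence $\vt_0''\in L^2$. It follows that $u\in H^2$, $q\in H^1$, $\vt_0'\in L^1\cap H^2$ and $\lambda\in L^\infty$. Also $n_2'(0)>0$, because $n_2$ is a non-trivial solution of $-n_2''=\lambda n_2$ with $n_2(0)=0$.

In Lemmas \ref{l:profile}--\ref{l:shift}, the letters $c$ and $C$ denote positive absolute constants.

\begin{lemma}[\textbf{bounds on the profile}]\label{l:profile}
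There is an absolute constant $K\ge1$ such that, if $\nu s\le1$, then
\begin{gather}
\|\vt_0'\|_2^2\le Cs^3,\quad\|u\|_1\le Cs,\quad\|u'\|_2^2\le Cs^5,\quad\|u''\|_2^2\le Cs^7,\quad\|\lambda\|_\infty\le Cs^2,\label{p1}\\
|n_2(x)|\ge cs\min(s|x|,1)\quad\text{for all }x\in\R,\label{p2}\\
\widehat{n_2'}(\xi)\ge cs\quad\text{for }|\xi|\le\xi_0:=s/K.\label{p3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\alpha=\frac\pi2-\theta_h\le\frac\pi2s$. Testing \eqref{E1} with $\frac\pi2-\alpha\max(-1,\min(sx,1))$ and using $\int f\Lambda f\le\|f\|_2\|f'\|_2$, we get $E_0\le C(s^3+\nu s^4)\le Cs^3$. Hence $\|\vt_0'\|_2+\|u\|_2\le Cs^{3/2}$. From $|n_2|\le s$, the identity $u''=n_2\vt_0''-n_1(\vt_0')^2$ and the inequality $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ we obtain, in this order,
\begin{gather*}
\|u'\|_2\le Cs^{5/2},\qquad\|q\|_2\le Cs^{3/2},\qquad\|\vt_0''\|_2\le Cs^{5/2},\\
\|\vt_0'\|_\infty\le Cs^2,\qquad\|u''\|_2\le Cs^{7/2},\qquad\|q\|_\infty\le Cs^2 .
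\end{gather*}
The bound on $\lambda$ follows. Next, multiply \eqref{EL1} by $\chi(x/R)\,n_2/(1+n_1)$, with $\chi$ a cutoff function, and integrate. We have $n_2^2/(1+n_1)=1-h-u$ and $(n_2/(1+n_1))'=-\vt_0'/(1+n_1)$, while $\int\chi(x/R)q\,dx=O(R^{-1/2})$. Letting $R\to\infty$ gives
\[
(1-h)\int_\R u\,dx=\int_\R\Big(\frac{(\vt_0')^2}{1+n_1}+u^2+uq\Big)dx\le2E_0 .
\]
Since $1-h\ge s^2/2$, this completes the proof of \eqref{p1}.

For $x>0$, monotonicity gives $u(x)^2\le\|u\|_2^2/x$. Therefore
\[
s(s-n_2(x))\le s^2-n_2(x)^2\le2u(x)\le Cs^2(sx)^{-1/2},
\]
and we can choose $K$ so that $n_2(K/s)\ge\frac78s$. The even function $n_2'\ge0$ then has mass at least $\frac74s$ in $\{|x|\le K/s\}$ and at most $\frac14s$ outside this set. For $|\xi|\le\xi_0$ we get $\int n_2'\cos(\xi x)\,dx\ge\frac74s\cos1-\frac14s\ge\frac12s$, which is \eqref{p3}.

Finally, $|n_2''|\le C^2s^2|n_2|$ implies $n_2(x)\le n_2'(0)\sinh(Csx)/(Cs)$ for $x>0$. Taking $x=K/s$ shows that $n_2'(0)\ge cs^2$. As $|n_2''|\le Cs^3$, we obtain \eqref{p2} when $s|x|$ is below an absolute constant, and then for all $x$ by monotonicity.
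\end{proof}

The next lemma is a quantitative form of the convexity used in \cite{CMO,CM}. Its proof combines the classical ground state substitution, in the nonlinear form known from \cite{LM}, with the Modica--Mortola inequality \cite{MM}. The second component of the magnetization may have the wrong sign on a long interval, so we estimate only its derivative.

\begin{lemma}[\textbf{energy excess of a cross-section}]\label{l:slice}
Let $\vt\in\calA$ and $\vt(z)=\frac\pi2$. Set $(a,b):=\mm_\vt-\nn(\cdot-z)$ and
\[
\mathcal R:=E(\vt;\R)-E_0-\frac\nu4\int_\R a\Lambda a\,dx .
\]
Then $\mathcal R\ge\frac12\|a\|_2^2$ for all $\nu$ and $h$. If $\nu s\le1$, then
\begin{equation}\label{slice}
\|a\|_2^2+\|a'\|_2^2+\|b'\|_2^2\le C\mathcal R .
\end{equation}
\end{lemma}

\begin{proof}
We may take $z=0$. Then $\ww=(a,b)\in H^1(\R)$ vanishes at $0$, and $2\nn\cdot\ww=-|\ww|^2$. The energy is quadratic in $\mm_\vt$, so \eqref{ELn} gives
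\[
2\mathcal R=\int_\R\big(|\ww'|^2-\lambda|\ww|^2+a^2\big)\,dx .
\]
For $x\ne0$ we have $|\ww'|^2-\lambda|\ww|^2=n_2^2|(\ww/n_2)'|^2+(|\ww|^2n_2'/n_2)'$. The function $|\ww|^2n_2'/n_2$ tends to zero at infinity, and also at the origin, where $|\ww|^2=o(|x|)$. Thus
\begin{equation}\label{gs}
2\mathcal R=\int_\R\Big(n_2^2\,\Big|\Big(\frac{\ww}{n_2}\Big)'\Big|^2+a^2\Big)dx ,
\end{equation}
which proves the first claim. Now let $\nu s\le1$. The same identity for $a$ alone gives $\|a'\|_2^2=\int n_2^2((a/n_2)')^2+\int\lambda a^2\le C\mathcal R$.

Put $f=b/n_2$ and $g=1+f=\cos\vt/n_2$. Since $n_2^2(1-g^2)=a(\sin\vt+n_1)$, we have $|a|\ge\frac12n_2^2|1-g^2|$. Moreover, $g\to1$ at infinity. For $x>0$, by \eqref{gs} and the monotonicity of $n_2$,
\[
\mathcal R\ge\int_x^\infty n_2|g'||a|\,dx'\ge\frac12n_2(x)^3\,\Big|\int_{g(x)}^1|1-t^2|\,dt\Big|\ge c\,n_2(x)^3f(x)^2 .
\]
The last inequality holds for every real value of $g(x)$: the quotient $|\int_g^1|1-t^2|\,dt|/(g-1)^2$ is positive and continuous, and has limit $1$ at $g=1$ and limit $+\infty$ at infinity. By \eqref{p2}, $f^2\le Cs^{-3}\mathcal R$ for $x\ge1/s$. Hence \eqref{p1} yields $\int_{1/s}^\infty(n_2'f)^2\le C\mathcal R$.

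On $(0,1/s)$ we use $|n_2'|\le\|\vt_0'\|_\infty\le Cs^2$ and Hardy's inequality $\int_0^Lf^2\le2Lf(L)^2+4\int_0^Lx^2(f')^2$. Together with \eqref{p2} and \eqref{gs}, they give
\[
\int_0^{1/s}(n_2'f)^2\,dx\le Cs^3f(1/s)^2+C\int_0^{1/s}n_2^2(f')^2\,dx\le C\mathcal R .
\]
The half-line $x<0$ is treated in the same way. Since $b'=n_2'f+n_2f'$, we obtain \eqref{slice}.
\end{proof}

From now on $\Y$ stands for either $\R$ or $\R/\ell\Z$. The following lemma will let us pass from low to high frequencies in $x$, where we have no lower bound on $\widehat{n_2'}$.

\begin{lemma}[\textbf{displacements of the wall}]\label{l:shift}
Let $z:\Y\to\R$ be measurable, bounded and compactly supported, and let $\mu(\xi,\cdot)$ be the Fourier transform of $y\mapsto e^{-i\xi z(y)}-1$. For $\tau_0>0$ set
\[
J(\xi):=\int\frac{\tau^2}{\tau^2+\tau_0^2}\,|\mu(\xi,\tau)|^2\,d\tau .
\]
Then $J(\xi)\le C\xi^2\xi_0^{-3}\int_0^{\xi_0}J(\xi')\,d\xi'$ whenever $|\xi|\ge\xi_0>0$.
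\end{lemma}

\begin{proof}
We have $\tau^2/(\tau^2+\tau_0^2)=\frac{\tau_0}4\int_\R e^{-\tau_0|t|}|e^{i\tau t}-1|^2dt$. By Plancherel's theorem,
\[
J(\xi)=\frac{\tau_0}2\int_\R\int_\Y e^{-\tau_0|t|}\big(1-\cos(\xi d)\big)\,dy\,dt,\qquad d:=z(y+t)-z(y).
\]
For $|\xi|\ge\xi_0$ and $d\neq0$,
\[
1-\cos(\xi d)\le\frac{2\xi^2}{\xi_0^2}\min(\xi_0^2d^2,1)\le\frac{C\xi^2}{\xi_0^2}\Big(1-\frac{\sin\xi_0d}{\xi_0d}\Big)=\frac{C\xi^2}{\xi_0^3}\int_0^{\xi_0}\big(1-\cos(\xi'd)\big)\,d\xi' .
\]
Integration in $y$ and $t$ gives the claim.
\end{proof}

The last two lemmas concern the whole plane and hold for all $\nu>0$ and $h\in[0,1)$.

\begin{lemma}[\textbf{decay}]\label{l:decay}
Let $\vt\in L^\infty(\R^2)\cap H^1_{\rm loc}(\R^2)$ be a weak solution of \eqref{EL2} that satisfies \eqref{lim} uniformly in $y$. Then
\[
\sup_{(x,y)\in\R^2}(1+x^2)\,\|\vt-\vt_0\|_{H^1(B_1(x,y))}<\infty .
\]
\end{lemma}

\begin{proof}
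In this proof $C$ depends only on $\nu$ and $h$. Let $\vp=\vt-\vt_0$ and $\ww=\mm_\vt-\nn$, so that
\begin{equation}\label{wphi}
|\ww|\le|\vp|,\qquad|\vp\,\tv_\vt-\ww|\le\tfrac12\vp^2,\qquad|\nabla\ww|\le|\nabla\vp|+C|\vp| .
\end{equation}
By \eqref{D1d} we have $\frac\nu2\D\nn=q\ee_1$. Subtracting the equations for $\vt$ and $\vt_0$, we find
\begin{equation}\label{diff}
-\Delta\vp+G+\frac\nu2\tv_\vt\cdot\D\ww=0,\qquad G:=W'(\vt)-W'(\vt_0)+q(\cos\vt-\cos\vt_0).
\end{equation}
Here $|G|\le C|\vp|$. Let $\varepsilon\in(0,1)$, to be fixed below. Since $q\to0$ at infinity and the limits \eqref{lim} are uniform, every sufficiently large $L\ge1$ satisfies
\begin{equation}\label{far}
|\vp|\le\varepsilon\quad\text{and}\quad G\vp\ge\tfrac12s^2\vp^2\qquad\text{for }|x|\ge L .
\end{equation}
For $p\in\Z^2$ define
\[
Q_p:=L(p+[0,1)^2),\qquad A_p:=\|\vp\|_{L^2(Q_p)},\qquad B_p:=\sum_{p'\in\Z^2}\frac{A_{p'}}{(1+|p-p'|)^3}.
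\]
Let $\zeta=\zeta_0(\cdot/L-p)$, where $\zeta_0\in C_c^\infty((-1,2)^2;[0,1])$ is fixed and equals $1$ on $[0,1]^2$. We claim that
\begin{equation}\label{comm}
\|\zeta\D\ww-\D(\zeta\ww)\|_2\le CL^{-1}B_p .
\end{equation}
The symbol of $\D$ is Lipschitz, so Young's inequality in Fourier space gives $\|\zeta\D\ff-\D(\zeta\ff)\|_2\le C\||k|\hat\zeta\|_1\|\ff\|_2\le CL^{-1}\|\ff\|_2$ for $\ff\in H^1$. We apply this to $\ff=\chi\ww$, where $\chi$ is a cutoff equal to $1$ on $L(p+[-2,3]^2)$ and supported in $L(p+[-3,4]^2)$. The remaining term is $\zeta\D((1-\chi)\ww)$. By \eqref{kernel}, the square $Q_{p'}$ contributes at most $CL^{-1}(1+|p-p'|)^{-3}A_{p'}$ to its norm. This proves \eqref{comm}.

Testing \eqref{diff} with $\zeta^2\vp$ and using \eqref{comm}, we get
\begin{equation}\label{cacc}
\|\nabla(\zeta\vp)\|_2^2+\int\zeta^2G\vp+\frac\nu2\int\zeta\vp\,\tv_\vt\cdot\D(\zeta\ww)\le CL^{-2}B_p^2+CL^{-1}B_p\|\zeta\vp\|_2 .
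\end{equation}
By \eqref{wphi}, $\|\D(\zeta\ww)\|_2\le C\|\zeta\vp\|_{H^1}+CL^{-1}B_p$. Since $\|\zeta\vp\|_2\le CB_p$, it follows that
\begin{equation}\label{H1B}
\|\vp\|_{H^1(Q_p)}\le CB_p\qquad\text{for all }p .
\end{equation}
If $|p_1|\ge3$, then \eqref{far} holds on $\supp\zeta$. By \eqref{wphi} and the non-negativity of $\D$,
\[
\int\zeta\vp\,\tv_\vt\cdot\D(\zeta\ww)\ge-\tfrac12\varepsilon\|\zeta\vp\|_2\|\D(\zeta\ww)\|_2 .
\]
We fix $\varepsilon=\varepsilon(\nu,h)$ so small that this term can be absorbed in \eqref{cacc}. This gives $A_p\le CL^{-1}B_p$ for $|p_1|\ge3$.

The sequence $\bar A_i:=\sup_jA_{(i,j)}$ is bounded. With $\kappa_i:=(1+|i|)^{-2}$ we have $B_{(i,j)}\le C(\kappa*\bar A)_i$, and therefore
\[
\bar A\le CL^{-1}\kappa*\bar A+C'\kappa ,
\]
where $C'$ depends also on $L$ and $\|\vp\|_\infty$. Now $\kappa\in\ell^1(\Z)$ and $\kappa*\kappa\le C\kappa$. For $L$ large, iterating the last inequality gives $\bar A\le2C'\kappa$. The lemma then follows from \eqref{H1B}.
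\end{proof}

Let $S_j:=\R\times(j,j+1)$ for $j\in\Z$. For $M>0$, let $\calU_M$ be the set of $\vt\in L^\infty(\R^2)\cap H^1_{\rm loc}(\R^2)$ with
\[
\|\vt-\vt_0\|_{H^1(S_j)}+\|\vt-\vt_0\|_{L^1(S_j)}\le M\qquad\text{for all }j\in\Z .
\]
Every solution as in Lemma \ref{l:decay} belongs to some $\calU_M$. We will use the partition of unity $\chi_j(y):=\max(1-|y-j|,0)$. For $\ff\in L^\infty\cap H^1_{\rm loc}$ we have
\begin{equation}\label{strip}
\sup_i\|\D\ff\|_{L^2(S_i)}\le C\sup_j\|\ff\|_{H^1(S_j)} .
\end{equation}
Indeed, the pieces $\chi_j\ff$ with $|i-j|\le3$ are estimated by Plancherel's theorem. The others are estimated by Young's inequality in $x$, since the modulus of \eqref{kernel} has integral $O(y^{-2})$ in $x$.

Let $H^1_{\rm str}$ be the space of functions in $H^1(\R^2)$ that vanish for large $|y|$. If $\vt\in\calU_M$, then $\D\mm_\vt$ is bounded in $L^2(S_j)$ uniformly in $j$, by \eqref{strip} and \eqref{D1d}. So \eqref{dE} makes sense for $\tilde\vt-\vt\in H^1_{\rm str}$, and it is continuous under $H^1$ convergence of perturbations supported in a fixed horizontal strip. In particular, an entire minimizer in $\calU_M$ is minimizing under all perturbations in $H^1_{\rm str}$. The symmetry of $\D$ also gives
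\begin{equation}\label{add}
\delta E(\vt_3,\vt_1)=\delta E(\vt_3,\vt_2)+\delta E(\vt_2,\vt_1)
\end{equation}
for elements of $\calU_M$ whose differences lie in $H^1_{\rm str}$.

\begin{lemma}[\textbf{exchanging two configurations in a strip}]\label{l:swap}
Let $\vt,\bar\vt\in\calU_M$, $\psi:=\vt-\bar\vt$ and $d_j:=\|\psi\|_{L^1(S_j)}+\|\psi\|_{L^2(S_j)}$. For an integer $N\ge1$ let $\zeta_N:=\sum_{j=-N+1}^N\chi_j$. Then, with $C=C(M,\nu,h)$,
\[
\delta E(\bar\vt+\zeta_N\psi,\bar\vt)+\delta E(\vt-\zeta_N\psi,\vt)\le C\sum_{j\in\Z}\frac{d_{j+N}+d_{j-N}}{1+j^2}.
\]
\end{lemma}

\begin{proof}
Write $\zeta=\zeta_N$. It takes only the values $0$ and $1$ outside $T:=S_{-N}\cup S_N$, so the local energy densities on the left-hand side cancel there. On $T$ their sum is at most
\[
-\nabla(\zeta\psi)\cdot\nabla((1-\zeta)\psi)+C|\psi|\le C|\psi|(1+|\psi|+|\nabla\psi|).
\]
Its integral is bounded by $C(d_{-N}+d_N)$.

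For the non-local terms, set
\[
\ff:=\mm_{\bar\vt+\zeta\psi}-\mm_{\bar\vt},\qquad\gv:=\mm_\vt-\mm_{\bar\vt+\zeta\psi},\qquad\pv:=\ff+\mm_{\vt-\zeta\psi}-\mm_\vt .
\]
These fields are bounded pointwise by $2|\psi|$, and they are bounded in $H^1(S_j)$ uniformly in $j$. The field $\ff$ vanishes where $\zeta=0$, the field $\gv$ vanishes where $\zeta=1$, and $\pv$ vanishes outside $T$. The two non-local terms add up to
\[
-\frac\nu2\int\ff\cdot\D\gv+\frac\nu4\int\pv\cdot\D(2\mm_\vt+\pv-2\ff).
\]
By \eqref{strip} the second integral is at most $C(d_{-N}+d_N)$. For the first we use
\[
\Big|\int\chi_i\ff\cdot\D(\chi_j\gv)\Big|\le\frac{C(d_{i-1}+d_i)}{(1+|i-j|)^3}.
\]
This follows from the $L^2$ and $H^1$ bounds if $|i-j|\le2$, and from \eqref{kernel} and the $L^1$ bounds otherwise. The integral vanishes unless $-N\le i\le N+1$ and either $j\le-N+1$ or $j\ge N$. Summing first in $j$ and then in $i$ completes the proof.
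\end{proof}

\section{Proof of the main result}\label{s:proof}

We now prove Theorem \ref{t:main}. We assume $\nu s\le1$ throughout. In Steps 1--3 all constants are absolute, and we treat the cylinder and the plane together.

\medskip\noindent\textbf{Step 1: decomposition of the energy.}
Let $\vt=\vt_0+\vp$. If $\Y=\R/\ell\Z$, take $\vp\in H^1(\Omega_\ell)$ and set $F(\vt):=E(\vt;\Omega_\ell)-\ell E_0$. If $\Y=\R$, take $\vp\in H^1_{\rm str}$ and set $F(\vt):=\delta E(\vt,\vt_0)$. With $\ww=\mm_\vt-\nn$, in both cases
\[
F(\vt)=\int_{\R\times\Y}\big(e(\vt)-e(\vt_0)+qw_1\big)\,d^2r+\frac\nu4\int\frac{|\xi\hat w_1+\tau\hat w_2|^2}{|k|}\,dk .
\]
Expanding \eqref{E1} in the same way on each horizontal line, we obtain
\begin{equation}\label{F}
\begin{split}
F(\vt)={}&\int_\Y\big(E(\vt(\cdot,y);\R)-E_0\big)dy+\frac12\|\vt_y\|_2^2\\
&+\frac\nu4\int\Big(\frac{|\xi\hat w_1+\tau\hat w_2|^2}{|k|}-|\xi||\hat w_1|^2\Big)dk .
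\end{split}
\end{equation}
Our first goal is to show that, for $\nu s\le c_0$,
\begin{equation}\label{coerc}
F(\vt)\ge\frac14\|\vt_y\|_2^2+\frac{c_1}{1+\nu}\int_\Y\big(E(\vt(\cdot,y);\R)-E_0\big)dy .
\end{equation}
By density we may assume that $\vp\in C_c^\infty(\R\times\Y)$.

Let $z(y):=\min\{x:\vt(x,y)=\frac\pi2\}$. This function is bounded, lower semicontinuous and compactly supported. Define
\[
(a,b)(x,y):=\mm_\vt(x,y)-\nn(x-z(y)),
\]
and let $\mathcal R(y)$ be the quantity in Lemma \ref{l:slice} for $\vt(\cdot,y)$ and $z(y)$. The field $\nn(x-z(y))-\nn(x)$ belongs to $L^2(\Y;H^1(\R))$. We denote its Fourier transform by $(U,V)$, so that $\hat w_1=U+\hat a$ and $\hat w_2=V+\hat b$. With $\mu$ as in Lemma \ref{l:shift},
\begin{equation}\label{UV}
U=\hat u(\xi)\,\mu(\xi,\tau),\qquad i\xi V=\widehat{n_2'}(\xi)\,\mu(\xi,\tau).
\end{equation}
The functions $u$ and $n_2'$ are even, so their Fourier transforms are real. This gives the cancellation on which the proof rests:
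\begin{equation}\label{orth}
\re(U\overline V)=0\qquad\text{for a.e. }k .
\end{equation}

Put $\sigma:=\xi\hat a+\tau\hat w_2$, so that $\xi\hat w_1+\tau\hat w_2=\sigma+\xi U$. Then \eqref{F} becomes
\begin{equation}\label{FF0}
F(\vt)=F_0+\frac\nu4\int X\,dk,\qquad F_0:=\int_\Y\mathcal R\,dy+\frac12\|\vt_y\|_2^2+\frac\nu4\int\frac{|\sigma|^2}{|k|}\,dk,
\end{equation}
where
\begin{align}
X&=\frac{2\xi}{|k|}\re(U\overline\sigma)-|\xi|\Big(1-\frac{|\xi|}{|k|}\Big)|U|^2-2|\xi|\re(U\overline{\hat a})\label{XA}\\
&=\frac{2\xi\tau}{|k|}\re(U\overline{\hat b})-|\xi|\Big(1-\frac{|\xi|}{|k|}\Big)\Big(|U|^2+2\re(U\overline{\hat a})\Big).\label{XB}
\end{align}
The second expression follows from the first by \eqref{orth}. We will estimate $X$ in terms of
\[
P:=\frac{\nu|\sigma|^2}{|k|}+\tau^2|\hat w_2|^2+|\hat a|^2+\xi^2|\hat b|^2 .
\]
By Lemma \ref{l:slice} and the inequality $|\partial_yw_2|\le|\vt_y|$,
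\begin{equation}\label{PF}
\int P\,dk\le CF_0 .
\end{equation}

\medskip\noindent\textbf{Step 2: control of the wall position.}
For $\xi\ne0$ define $\omega>0$ and $\eta$ by
\[
\omega(\xi)^2:=\min\Big(\xi^2,\frac{|\xi|^3}{\nu}\Big),\qquad\eta(\xi,\tau):=\min\Big(1,\frac{\tau^2}{\omega(\xi)^2}\Big).
\]
Let $\xi_0=s/K$ as in \eqref{p3}. We claim that $\eta\,\xi^2|\hat w_2|^2\le CP$ for $|\xi|\le\xi_0$. If $|\tau|\ge|\xi|$ or $\omega=|\xi|$, then $\eta\xi^2\le\tau^2$ and the claim is clear. Otherwise $|k|\le\sqrt2|\xi|$ and $\omega^2=|\xi|^3/\nu$. Since $\nu|\xi|\le1$, in this case
\[
\eta\,\xi^2|\hat w_2|^2\le\frac{\nu}{|\xi|}|\sigma-\xi\hat a|^2\le2\sqrt2\,\frac{\nu|\sigma|^2}{|k|}+2\nu|\xi||\hat a|^2\le CP .
\]
As $V=\hat w_2-\hat b$, the claim gives $\eta\,\xi^2|V|^2\le CP$. By \eqref{UV} and \eqref{p3},
\begin{equation}\label{low}
s^2\eta|\mu|^2\le CP\qquad\text{for }|\xi|\le\xi_0 .
\end{equation}

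Now apply Lemma \ref{l:shift} with $\tau_0=\omega(\xi_0)$. Since $\omega$ increases with $|\xi|$, we have $\eta\ge\tau^2/(\tau^2+\tau_0^2)$ for $|\xi|\le\xi_0$, and $\eta\le2\tau^2/(\tau^2+\tau_0^2)$ for $|\xi|\ge\xi_0$. Hence \eqref{low} gives $\int_0^{\xi_0}J\le Cs^{-2}\int P\,dk$, and
\begin{equation}\label{high}
\int\eta|\mu|^2\,d\tau\le2J(\xi)\le\frac{C\xi^2}{s^5}\int P\,dk\qquad\text{for }|\xi|\ge\xi_0 .
\end{equation}

\medskip\noindent\textbf{Step 3: minimality.}
Let $Z:=\nu|\xi|(1+\nu|\xi|)\,\eta\,|U|^2$. We claim that
\begin{equation}\label{XZ}
\nu|X|\le Z+4\sqrt{ZP}.
\end{equation}
If $|\tau|\ge\omega$, then $\eta=1$. After multiplication by $\nu$, the three terms in \eqref{XA} are bounded in modulus by $2\sqrt{ZP}$, $Z$ and $2\sqrt{ZP}$. If $|\tau|<\omega$, then $\tau^2=\eta\omega^2$, and so
\[
1-\frac{|\xi|}{|k|}\le\frac{\tau^2}{\xi^2}\le\eta,\qquad\frac{\nu|\tau|}{|k|}\le\sqrt{\nu|\xi|\eta}.
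\]
In this case \eqref{XZ} follows in the same way from \eqref{XB}.

For $|\xi|\le\xi_0$ we have $\nu|\xi|\le\nu s\le1$, and $|\hat u|\le Cs$ by \eqref{p1}. Thus \eqref{UV} and \eqref{low} give $Z\le C\nu sP$ there. For the remaining frequencies, \eqref{high} and \eqref{p1} give
\[
\int_{|\xi|\ge\xi_0}Z\,dk\le\frac{C}{s^5}\Big(\nu\|u'\|_2\|u''\|_2+\nu^2\|u''\|_2^2\Big)\int P\,dk\le C\nu s\int P\,dk .
\]
Combining these bounds with \eqref{XZ}, the Cauchy--Schwarz inequality and \eqref{PF}, we arrive at
\[
\nu\int|X|\,dk\le C\sqrt{\nu s}\,F_0 .
\]
By \eqref{FF0} there is an absolute constant $c_0\in(0,1]$ such that $F(\vt)\ge\frac12F_0$ when $\nu s\le c_0$. Moreover, by \eqref{slice},
\[
E(\vt(\cdot,y);\R)-E_0\le\mathcal R(y)+\frac\nu4\|a(\cdot,y)\|_2\|a_x(\cdot,y)\|_2\le C(1+\nu)\mathcal R(y).
\]
This proves \eqref{coerc}.

On the cylinder, \eqref{coerc} is the inequality in (i). It shows that a minimizer is independent of $y$ and minimizes $E(\cdot;\R)$, so (i) follows from Theorem A. In the plane, \eqref{coerc} shows that $\vt_0$ is an entire minimizer, and hence so are its translates. It remains to prove the converse in (ii).

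\medskip\noindent\textbf{Step 4: the two ends of an entire minimizer.}
Let $\nu s\le c_0$, and let $\vt$ be an entire minimizer that satisfies \eqref{lim} uniformly. From now on constants may depend on $\nu$, $h$ and $\vt$. By Lemma \ref{l:decay}, $\vt\in\calU_M$ for some $M$. For a.e.\ $y$ set
\[
\rho(y):=E(\vt(\cdot,y);\R)-E_0+\int_\R\vt_y^2(x,y)\,dx\ge0 .
\]
Let $\bar\vt\in\calU_M$ with $\bar\vt-\vt_0\in H^1_{\rm str}$, and use the notation of Lemma \ref{l:swap}. The function $\bar\vt+\zeta_N\psi$ lies in $\vt_0+H^1_{\rm str}$ and equals $\vt$ for $-N+1\le y\le N$. We apply \eqref{coerc} to it, and then use \eqref{add}, Lemma \ref{l:swap} and the minimality property $\delta E(\vt-\zeta_N\psi,\vt)\ge0$. The result is
\begin{equation}\label{key}
c\int_{-N+1}^N\rho\,dy\le\delta E(\bar\vt+\zeta_N\psi,\vt_0)\le\delta E(\bar\vt,\vt_0)+C\sum_{j\in\Z}\frac{d_{j+N}+d_{j-N}}{1+j^2}.
\end{equation}
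For $\bar\vt=\vt_0$ the right-hand side is bounded independently of $N$. Therefore $\rho\in L^1(\R)$.

Consider the translates $\vt(x,y\pm N)$. By Lemma \ref{l:decay} and Rellich's theorem, there are a subsequence of $N\to\infty$ and functions $\vt^\pm$ such that, for every $j$,
\begin{equation}\label{conv}
\vt(\cdot,\cdot\pm N)-\vt^\pm\to0\quad\text{weakly in }H^1(S_j)\text{ and strongly in }L^1(S_j)\cap L^2(S_j).
\end{equation}
Since $\rho$ is integrable, its integral over $(j\pm N,j\pm N+1)$ tends to zero. By lower semicontinuity, $\vt^\pm$ are independent of $y$, belong to $\calA$, and satisfy $E(\vt^\pm;\R)\le E_0$. By Theorem A, $\vt^\pm=\vt_0(x-z_\pm)$ for some $z_\pm\in\R$.

\medskip\noindent\textbf{Step 5: one-dimensional symmetry.}
We do not yet know that $z_+=z_-$, so we join the two ends by a slowly bending wall. Choose $\gamma\in C_c^\infty(\R)$ with $\gamma(\pm1)=z_\pm$, and let
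\[
\bar\vt_N(x,y):=\vt_0\big(x-\gamma(y/N)\big).
\]
Since $\vt_0'\in L^1\cap H^1$, we may enlarge $M$ so that $\bar\vt_N\in\calU_M$ for all $N$. We use \eqref{key} with $\bar\vt=\bar\vt_N$ along the subsequence from Step 4. For each fixed $j$, \eqref{conv} and the continuity of $\gamma$ show that $d_{j\pm N}\to0$. These numbers are uniformly bounded, so the sum in \eqref{key} tends to zero.

To estimate $\delta E(\bar\vt_N,\vt_0)$, let $(U_N,V_N)$ be the Fourier transform of $\mm_{\bar\vt_N}-\nn$. It satisfies \eqref{orth}, and $V_N(\xi,\tau)=NV_1(\xi,N\tau)$. Every cross-section of $\bar\vt_N$ has energy $E_0$. Hence \eqref{F} gives
\begin{align*}
\delta E(\bar\vt_N,\vt_0)&\le\frac12\|\partial_y\bar\vt_N\|_2^2+\frac\nu4\int\frac{\tau^2|V_N|^2}{|k|}\,dk\\
&=\frac{\|\vt_0'\|_2^2\|\gamma'\|_2^2}{2N}+\frac\nu4\int\frac{\tau^2|V_1|^2}{\sqrt{N^2\xi^2+\tau^2}}\,dk .
\end{align*}
The last integrand is dominated by $|\tau||V_1|^2\in L^1(\R^2)$ and tends to zero almost everywhere. So the right-hand side of \eqref{key} tends to zero, and $\rho=0$ almost everywhere. Thus $\vt$ is independent of $y$ and minimizes $E(\cdot;\R)$ over $\calA$. By Theorem A it is a translate of $\vt_0$, and Theorem \ref{t:main} is proved. \hfill$\square$

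\medskip

The main question left open is whether Theorem \ref{t:main} holds for all $\nu>0$ and $h\in[0,1)$. Steps 4 and 5 use the restriction on $\nu s$ only through \eqref{coerc}. It would therefore suffice to prove that inequality with some positive constants depending on $\nu$ and $h$. For short periods there is no difficulty. The matrix $k\otimes k/|k|-|\xi|\,\ee_1\otimes\ee_1$ has non-negative trace and determinant $-|\xi|\tau^2/|k|$, so its eigenvalues are at least $-|\tau|$. Since $|\tau|\le\ell\tau^2/(2\pi)$ on $\frac{2\pi}{\ell}\Z$, formula \eqref{F} shows that the N\'eel walls are the only minimizers over $\calA_\ell$ whenever $\nu\ell<4\pi$. For long periods and large $\nu s$, our argument is limited by the fact that $\mathcal R$ leaves out the stray field energy of any additional walls in a cross-section.

We also do not know whether every bounded solution of \eqref{EL2} with uniform limits is a N\'eel wall, or whether uniformity can be dropped for entire minimizers. By Proposition \ref{p:tilt}, minimality and uniformity cannot both be dropped.

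\appendix
\section*{Appendix}

Here we construct the tilted walls. They carry a net magnetic charge. Charged one-dimensional walls at the edge of a film were constructed by a different method in \cite{LMS}. The non-degeneracy of the linearized operator used below is known for $h=0$ \cite{CMO,CMMP}.

\begin{proof}[Proof of Proposition \ref{p:tilt}]
By \eqref{D1d}, the function $\Theta(x\cos\beta+y\sin\beta)$, with $\Theta=\vt_0+\vp$ and $\vp\in H^2(\R)$, solves \eqref{EL2} if
\[
\mathcal N(\vp,\beta):=-\Theta''+W'(\Theta)+\frac\nu2\cos(\Theta+\beta)\,\mathcal H\big(\Theta'\cos(\Theta+\beta)\big)=0 .
\]
The map $\mathcal N:H^2(\R)\times\R\to L^2(\R)$ is continuously differentiable and $\mathcal N(0,0)=0$. Its derivative in $\vp$ at $(0,0)$ is the symmetric operator
\[
\mathcal L\vp=-\vp''+s^2\vp+\frac\nu2n_2\Lambda(n_2\vp)+\big(W''(\vt_0)-s^2-n_1q\big)\vp .
\]
The first three terms define an isomorphism from $H^2$ to $L^2$, by the Lax--Milgram lemma. The last term is compact, since its coefficient vanishes at infinity. So $\mathcal L$ is a Fredholm operator of index zero.

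Differentiating \eqref{EL1} gives $\mathcal L\vt_0'=0$. If the kernel had dimension greater than one, it would contain some $\vp\ne0$ with $\vp(0)=0$. Lemma \ref{l:slice} gives
\[
E(\vt_0+t\vp;\R)-E_0\ge\tfrac12\|\sin(\vt_0+t\vp)-\sin\vt_0\|_2^2 .
\]
Dividing by $t^2$ and letting $t\to0$, we would get $0=\int\vp\,\mathcal L\vp\ge\|n_2\vp\|_2^2$, a contradiction. Hence the kernel is spanned by $\vt_0'$, and the range is its orthogonal complement.

It follows that $(\vp,t)\mapsto\mathcal L\vp-t\vt_0'$ is an isomorphism from $\{\vp\in H^2:\int\vp\,\vt_0'=0\}\times\R$ onto $L^2$. By the implicit function theorem, for small $|\beta|$ there are $\vp_\beta$ and $t_\beta$, tending to zero with $\beta$, such that $\mathcal N(\vp_\beta,\beta)=t_\beta\vt_0'$. Multiply this equation by $\Theta_\beta'$, where $\Theta_\beta=\vt_0+\vp_\beta$, and integrate. The local terms give zero because $\Theta_\beta'$ and $W(\Theta_\beta)$ vanish at infinity. The non-local term gives zero because $\mathcal H$ is skew-symmetric on $L^2$. Thus $t_\beta\int\vt_0'\Theta_\beta'\,dx=0$. The integral is positive for small $|\beta|$, so $t_\beta=0$.
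\end{proof}

\end{document}
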